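# Percolation and jamming of $k$-mers on simple cubic and hypercubic lattices

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider straight $k$-mers ("rods") on the $d$-dimensional hypercubic lattice. We prove that in any jammed configuration in a box, every cluster joins opposite faces in at least $d-1$ directions. This settles a conjecture of Koza and Kondrat, previously proved for $d=2$ and for $k=2$. For random sequential adsorption with $d\ge3$ and any $k\ge2$, we prove that the jammed state is almost surely a single cluster and that $p_c^{\rm perc}<p_c^{\rm jam}$.

## 1. Introduction

Percolation theory asks when the occupied sites of a disordered lattice become connected over long distances. The concentration at which an infinite cluster appears is the percolation threshold $p_c^{\rm perc}$. In models of the sol–gel transition it is the gel point [1].

Elongated molecules are often represented by straight $k$-mers placed by random sequential adsorption (RSA) [2]. Particles arrive at random positions, are rejected if they overlap earlier ones, and never move. Deposition stops at the jamming coverage $p_c^{\rm jam}<1$, so percolation may fail to occur at all. Simulations indicate that it does fail for large cubes on the cubic lattice [3].

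For rods on the square lattice, Vandewalle et al. [4] found $p_c^{\rm perc}/p_c^{\rm jam}\approx0.62$, and the ratio was later seen to depend on $k$ [5]. For dimers on the simple cubic lattice, Tarasevich and Cherkasova [6] estimated $p_c^{\rm perc}\approx0.2555$ and $p_c^{\rm jam}\approx0.799$, filling the lattice by repeated sweeps. Simulations of standard RSA give $p_c^{\rm jam}\approx0.918$ for dimers and have been extended to longer rods [7–9]. They suggest that rods of every length percolate before they jam.

Rigorous results are fewer. Kondrat, Koza and Brzeski [10] proved that every cluster of a jammed configuration on the square lattice spans the system. Slutskii, Barash and Tarasevich [11] extended this to periodic boundaries. Koza and Kondrat [12] proved the spanning property for dimers in any dimension, and showed that on the infinite lattice a dimer cluster is unbounded in at least $d-1$ directions. They conjectured that every cluster spans for all $k$ and $d$. To our knowledge, this has remained open even for trimers on the cubic lattice.

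In this paper we prove the conjecture in a stronger form. Spanning at jamming does not by itself separate the two thresholds, because a spanning cluster could depend on the very last rods. Our second aim is therefore to prove that $p_c^{\rm perc}<p_c^{\rm jam}$ for every $k\ge2$ and $d\ge3$.

Two ideas come from earlier work. The classification of lattice columns by their highest rod is from Method I of [10], where it is used in the plane. The idea that a little randomness merges clusters which are all infinite is due to Benjamini, Häggström and Schramm [13] and Benjamini and Tassion [14]. Their theorems add independent edges to a fixed graph. Nothing can be added to a jammed state, so we use a different merging argument.

## 2. Rigorous results: deposition scheme, spanning at jamming and comparison of the thresholds

### Deposition scheme and statements

Fix $d\ge2$ and $k\ge2$. Let $|x|$ be the maximum norm and $B(x,r)=\{y:|y-x|\le r\}$.

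A *segment* is a set of $k$ consecutive sites on a lattice line. A *configuration* $\eta$ is a set of disjoint segments, called *rods*. A configuration in a region is *jammed* if every segment contained in the region meets a rod. Two rods *touch* if they contain neighbouring sites. Paths of rods and clusters are defined by touching. We write $\eta[D]$ for the set of rods contained in $D$.

We use the standard construction of RSA on $\mathbb Z^d$ (see, e.g., [15]). Each segment $e$ has an independent arrival time $\tau_e$, uniform on $(0,1)$. A *chain* is a sequence of segments with decreasing arrival times, each meeting the next.

A segment meets at most $\Delta=dk^2$ segments. Hence a chain of $m$ steps starts from a given segment with probability at most $\Delta^m/(m+1)!$, and almost surely there is no infinite chain. Accepting a segment exactly when it meets no earlier accepted segment then defines a jammed configuration $\eta$ with the property
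$$
\text{every segment } e\notin\eta \text{ meets a rod } f\in\eta \text{ with } \tau_f<\tau_e. \tag{1}
$$
No other configuration satisfies (1), since a disagreement between two of them would generate an infinite chain.

Let $\eta(t)$ consist of the rods with $\tau_e\le t$, and let $p(t)$ be the probability that they cover the origin. The function $p$ is strictly increasing. Indeed, with positive probability a given segment through the origin arrives in a prescribed time interval and before all other segments that meet it. Let $t_c$ be the infimum of the times at which $\eta(t)$ has an infinite cluster with positive probability. Then
$$
p_c^{\rm perc}=p(t_c),\qquad p_c^{\rm jam}=p(1).
$$

**Theorem 1.** *Let $d\ge2$, $k\ge2$, and take any jammed configuration in a finite box. A cluster that misses a face normal to $e_i$ meets every line of the box parallel to $e_i$. In particular, every cluster joins opposite faces in at least $d-1$ directions.*

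*Likewise, every cluster of a jammed configuration on $\mathbb Z^d$ is unbounded in both senses along at least $d-1$ axes.*

**Theorem 2.** *Let $d\ge3$, $k\ge2$, and let $\eta$ be the jammed state of RSA on $\mathbb Z^d$. There are $c,C>0$, depending only on $d$ and $k$, such that for all $n\ge1$,*
$$
\mathbb P\big(\text{all rods meeting }B(0,n)\text{ lie in one cluster of }\eta[B(0,2n)]\big)\ge1-Ce^{-cn}.
$$
*In particular, $\eta$ is almost surely a single cluster.*

**Theorem 3.** *For RSA on $\mathbb Z^d$ with $d\ge3$ and $k\ge2$,*
$$
0<p_c^{\rm perc}<p_c^{\rm jam}.
$$

### Spanning clusters at jamming

Write a site as $(u,z)$, where $u\in\mathbb Z^{d-1}$ is its *column* and $z$ is its *level*. Rods parallel to $e_d$ are *vertical*, and all others are *horizontal*.

The *copy* of a vertical rod $Z$ in an adjacent column is its translate to that column at the same levels. Any rod that meets this copy touches $Z$.

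**Lemma 1.** *Let $\mathcal C$ be a set of disjoint rods whose levels are bounded above. Suppose that every horizontal $R\in\mathcal C$ satisfies the following conditions.*

*(a) The segment $R+e_d$ meets a rod of $\mathcal C$.*

*(b) If a vertical rod of $\mathcal C$ lies above $R$ in a column of $R$, then its copy in any adjacent column of $R$ meets a rod of $\mathcal C$.*

*Then, in each column that meets $\mathcal C$, the highest site of $\mathcal C$ belongs to a vertical rod.*

*Proof.* Let $H(u)$ be the highest level of $\mathcal C$ in column $u$. Suppose that in some column the highest site belongs to a horizontal rod. Among such columns choose one for which $h=H(u)$ is largest, and let $R$ be that rod.

All columns of $R$ have $H\ge h$. One of them has $H=h$, and by (a) another has $H>h$. So $R$ has adjacent columns $a,a'$ with $H(a)=h<H(a')$.

By the choice of $h$, the highest site in $a'$ belongs to a vertical rod. This rod is disjoint from $R$, so it lies entirely above level $h$. By (b), its copy in column $a$ meets $\mathcal C$. Thus $H(a)>h$, a contradiction. ∎

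*Proof of Theorem 1.* By symmetry, suppose that the cluster $\mathcal C$ misses the top face. The segments in (a) and (b) lie in the box, so each meets a rod. That rod touches a rod of $\mathcal C$ and therefore belongs to $\mathcal C$. Hence Lemma 1 applies.

Let $u$ be a column that meets $\mathcal C$, and let $u'$ be an adjacent column of the box. The highest rod of $\mathcal C$ in $u$ is vertical. Its copy in $u'$ meets a rod, which belongs to $\mathcal C$. So $\mathcal C$ meets $u'$, and by induction it meets every column. In particular, it reaches all faces normal to $e_1,\dots,e_{d-1}$.

The same argument applies on $\mathbb Z^d$ to a cluster whose levels are bounded above. ∎

We also need local versions of this argument. Call $D\subset\mathbb Z^d$ *closed upwards* if $(u,z)\in D$ implies $(u',z+1)\in D$ whenever $|u'-u|\le k$. Such a set has the following property.

**(C)** If $x\in D$, and a rod not containing $x$ has a site above $x$ in the column of $x$, then that rod is contained in $D$.

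Sets *closed downwards* are defined by reflection and have the reflected property.

**Lemma 2.** *Let $\eta$ be jammed on $\mathbb Z^d$ and let $D$ be closed upwards. If $\mathcal C$ is a union of clusters of $\eta[D]$ with levels bounded above, then the conclusion of Lemma 1 holds for $\mathcal C$.*

*Proof.* Each segment in (a) or (b) meets a rod $T\ne R$ at a site above a site of $R$. By (C), $T\subset D$. Since $T$ touches a rod of $\mathcal C$, it belongs to $\mathcal C$. ∎

**Lemma 3.** *Let $\eta$ be jammed on $\mathbb Z^d$, let $x$ be occupied, and let $h\ge1$ be an integer. For all axes $i$ except at most one, the cluster of $x$ in $\eta[B(x,5k^2h)]$ contains a site $y$ with $y_i\ge x_i+h$.*

*Proof.* Take $x=0$ and suppose that the assertion fails for $i=d$. We prove it for every $i<d$.

The cone $D=\{(u,z):|u|\le3k^2h+kz\}$ is closed upwards and contains the rod through $0$. Also,
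$$
D\cap\{z<h+k\}\subset B(0,5k^2h).
$$
Let $\mathcal C$ be the cluster of $0$ in $\eta[D]$. If $\mathcal C$ reached level $h$, a path from $0$ stopped at the first rod to do so would lie in $B(0,5k^2h)$. This is excluded by assumption. So $\mathcal C$ stays below level $h$, lies in that box, and satisfies Lemma 2.

We show by induction on $j=0,\dots,h$ that $\mathcal C$ has a site in column $je_i$ at level at least $-jk$. This is clear for $j=0$. If it holds for some $j<h$, the highest rod of $\mathcal C$ in that column is vertical. Its copy in column $(j+1)e_i$ meets a rod $T$ at a level greater than $-(j+1)k$.

All sites $(u,z)$ of $T$ satisfy $z\ge-(h+1)k$ and $|u|\le h+k$. Since $h+k\le3k^2h-k^2(h+1)$, we have $T\subset D$. Hence $T\in\mathcal C$, which completes the induction. The case $j=h$ gives the required site. ∎

### Merging of clusters in the random jammed state

From now on, $\eta$ is the jammed state of RSA. We reveal it level by level. At each stage, the surviving clusters can be linked in a tree so that two prescribed rods suffice for each link. The next lemma shows that such a pair of rods has a uniformly positive conditional probability. Its proof is a local change of arrival times, a device also used for RSA in [16].

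Let $\xi_s=\eta[\{z\le s\}]$, and let $\mathcal F_s$ be the $\sigma$-algebra generated by $\xi_s$. Call a column $u$ *high* if $\xi_s$ has a site in $\{u\}\times[s-k+1,s]$. For a high column, let $g(u)$ be the highest level of $\xi_s$ in $u$, and put
$$
T(u)=\{u\}\times[g(u)+1,\,g(u)+k].
$$
This vertical segment stands on the highest revealed site and contains $(u,s+1)$.

**Lemma 4.** *Let $M=2dk(6k+1)^d$ and $\gamma=2^{-M}$. On the event that the distinct columns $u,u'$ are high,*
$$
\mathbb P\big(T(u),T(u')\in\eta\mid\mathcal F_s\big)\ge\gamma .
$$

*Proof.* Take $A\in\mathcal F_s$ on which both columns are high and $T=T(u)$, $T'=T(u')$ are fixed. Given arrival times $\tau\in A$, modify $\eta$ as follows. Remove all rods that meet $T\cup T'$, and insert $T$ and $T'$. Then add vacant segments, in a fixed order, until the configuration is jammed. Call the result $\eta'$. Each segment added in the last step contains a vacated site, so only finitely many are added.

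No removed rod belongs to $\xi_s$. A removed horizontal rod therefore lies above level $s$. A removed vertical rod lies in column $u$ or $u'$, above the highest revealed site, so its sites at levels at most $s$ are covered again by $T$ or $T'$. Thus every vacated site is above level $s$, and every new rod has a site above level $s$. Consequently,
$$
\eta'[\{z\le s\}]=\xi_s. \tag{2}
$$

Let $\mathcal E$ be the set of segments meeting $B((u,s),3k)\cup B((u',s),3k)$. Then $|\mathcal E|\le M$. The set $\mathcal E$ contains every segment that meets a removed rod, and every segment that meets such a segment. Define
$$
\tau'_e=\begin{cases}\tau_e/2,& e\in\mathcal E\cap\eta',\\ (1+\tau_e)/2,& e\in\mathcal E\setminus\eta',\\ \tau_e,& e\notin\mathcal E.\end{cases}
$$

We check (1) for $\eta'$ and $\tau'$. Let $e\notin\eta'$.

- If $e$ meets a removed rod, choose $f\in\eta'$ meeting $e$. Both lie in $\mathcal E$, so $\tau'_f<1/2<\tau'_e$.
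- Otherwise $e\notin\eta$, and $e$ meets some $f\in\eta$ with $\tau_f<\tau_e$. This $f$ was not removed, so $f\in\eta'$ and $\tau'_f\le\tau_f<\tau_e\le\tau'_e$.

Changing finitely many times creates no infinite chain, so $\eta'$ is the jammed state for $\tau'$. By (2), $\tau'\in A\cap\{T,T'\in\eta\}$.

Split $A$ according to the value of $\mathcal E\cap\eta'$. On each part, the map $\tau\mapsto\tau'$ is injective and multiplies probability by $2^{-|\mathcal E|}$. The images of different parts are disjoint, because $\mathcal E\cap\eta'=\{e\in\mathcal E:\tau'_e<1/2\}$. Hence $\mathbb P(A\cap\{T,T'\in\eta\})\ge\gamma\,\mathbb P(A)$. ∎

Fix an integer $L\ge k^2$. For $k\le s\le L-k$, put
$$
D=\{(u,z):|u|+kz\le L\},\qquad D_s=D\cap\{z\le s\},
$$
$$
W_s=\{u:|u|\le L-ks-k+1\}.
$$
The truncated pyramid $D_s$ is closed downwards. The window $W_s$ has the following property.

**(W)** Every rod of $\xi_s$ that meets a column of $W_s$ is contained in $D_s$.

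Call a rod of $\eta[D_s]$, and each of its sites, *grounded* if its cluster in $\eta[D_s]$ has a site at level at most $0$. Otherwise call it *floating*.

A column of $W_s$ is *dry* if it has a grounded site at a level in $[s-k+1,s]$, and *wet* otherwise. Dry columns are high. The highest site of $\xi_s$ in a dry column is called *$s$-marked*. All these notions depend only on $\xi_s$.

**Lemma 5.** *Every $s$-marked site is grounded. Moreover, let $u_0,\dots,u_m$ be a nearest-neighbour path in $W_s$ with distinct dry endpoints and wet interior columns. If $T(u_0),T(u_m)\in\eta$, then the marked sites of $u_0$ and $u_m$ are joined through rods contained in $W_s\times[1,s+k]$.*

*Proof.* Let $S$ be the set of columns that meet a floating rod. The floating rods form a union of clusters of $\eta[D_s]$ and lie at levels at least $1$. By the reflection of Lemma 2, the lowest floating site in a column $u\in S$ belongs to a vertical rod $Z(u)$.

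*Step 1: no grounded site lies above $Z(u)$ in a column $u\in S$.* Let $X$ be the set of such grounded sites. Take $x=(u,z)\in X$ and a grounded neighbour $y$ of $x$. We claim that $y\in X$.

This is clear if $y$ is in column $u$. Otherwise $y=(u',z)$. The copy of $Z(u)$ in $u'$ meets a rod $T$ at a site below $y$. The rod $T$ cannot contain $y$, since a grounded rod cannot touch $Z(u)$. By the reflection of (C), $T\subset D_s$, so $T$ is floating. Hence $u'\in S$ and $y$ lies above $Z(u')$, as claimed.

Thus $X$ contains the whole cluster in $\eta[D_s]$ of each of its sites. Every grounded cluster reaches a level at most $0$, whereas $X$ lies at positive levels. So $X$ is empty.

*Step 2: dry columns are not in $S$.* The rod $Z(u)$ occupies $k$ levels, all at most $s$. A grounded site in its column at level at least $s-k+1$ would therefore lie above it, contrary to Step 1. By (W), the marked site of a dry column belongs to a rod of $\eta[D_s]$. It is not floating, so it is grounded.

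*Step 3: each column $u$ of the path carries a vertical rod $V(u)$.* There are three cases.

- At a dry endpoint, put $V(u)=T(u)$.
- If $u\in S$, put $V(u)=Z(u)$.
- If $u$ is wet and $u\notin S$, then by (W) the segment $\{u\}\times[s-k+1,s]$ meets no rod of $\xi_s$. Since $\eta$ is jammed, it meets a rod that also has a site above level $s$. This rod is vertical, and we call it $V(u)$.

Whenever $u\notin S$, the rod $V(u)$ contains $(u,s+1)$. In all cases $V(u)\subset W_s\times[1,s+k]$.

*Step 4: if $u,u'$ are consecutive on the path, then $V(u)$ touches $V(u')$.* If neither column is in $S$, both rods have a site at level $s+1$.

Suppose that $u\in S$ and $u'\notin S$. The copy of $Z(u)$ in $u'$ meets a rod $T$. If $T\in\xi_s$, then (W) makes $T$ floating, contrary to $u'\notin S$. So $T$ is vertical and contains $(u',s+1)$. Therefore $T=V(u')$.

Finally, suppose that $u,u'\in S$ and that $Z(u)$ and $Z(u')$ share no level, with $Z(u')$ the higher. The copy of $Z(u)$ in $u'$ meets a rod below $Z(u')$. By the reflection of (C), that rod lies in $D_s$, so it is floating. This contradicts the definition of $Z(u')$. Hence the two rods share a level and touch.

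The rods $V(u_0),\dots,V(u_m)$ give the required connection. ∎

**Lemma 6.** *Take a path of rods in $\eta[D]$ whose first rod has a site at level at most $0$. If the path has a rod with a site above level $s$, then the first such rod $V$ touches an $s$-marked site.*

*Proof.* Since $s\ge k$, the rod $V$ is not the first rod of the path. The rods before it lie in $D_s$ and are grounded. So some site $v$ of $V$ neighbours a grounded site $q=(u,z)$.

The rod $V$ has a site at level $s+1$ in the column of $v$. As $V\subset D$, this gives $|u|\le L-k(s+1)+1$, that is, $u\in W_s$. All levels of $V$ are at least $s-k+2$, so $z\ge s-k+1$. Thus $u$ is dry.

If $v$ is in column $u$, then $V$ covers the levels from $z+1$ to $s+1$ in that column, and $q$ itself is marked. Otherwise $V$ is vertical and covers the levels from $z$ to $s+1$ in an adjacent column. It then touches the marked site of $u$, whose level lies in $[z,s]$. ∎

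Let $\Lambda=B(0,2L)$. It contains every rod of $\eta[D]$ that has a site at level at least $0$. Let $N_s$ be the number of clusters of $\eta[\Lambda\cap\{z\le s\}]$ that contain an $s$-marked site.

**Lemma 7.** *If $n\ge1$ and $(n+1)k\le L$, then*
$$
\mathbb P(N_{nk}\ge2)\le(2L+1)^{d-1}(1-\gamma)^{n-1}.
$$

*Proof.* Let $s\in\{k,2k,\dots,(n-1)k\}$. An $(s+k)$-marked site lies above level $s$. By Lemma 5, it is joined in $\eta[D_{s+k}]$ to a site at level at most $0$. A shortest such path of rods lies in $\Lambda$. By Lemma 6, every cluster counted by $N_{s+k}$ therefore contains an $s$-marked site. In particular, $N_s=0$ implies $N_{s+k}=0$.

Suppose that $N_s\ge1$, and form a graph on the $N_s$ counted clusters. Join two of them if they contain the marked sites at the ends of a path as in Lemma 5, without requiring the presence of $T(u_0)$ and $T(u_m)$. This graph is connected: any two dry columns are joined by a path in the box $W_s$, and that path can be cut at its dry columns.

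Using a fixed rule, choose a spanning tree and one path for each of its $N_s-1$ edges. These choices are $\mathcal F_s$-measurable. Call an edge *successful* if the two segments $T(u_0),T(u_m)$ of its path belong to $\eta$. By Lemma 4, each edge is successful with conditional probability at least $\gamma$.

By Lemma 5, the two clusters of a successful edge are joined in $\eta[\Lambda\cap\{z\le s+k\}]$. Since the edges form a tree, $N_{s+k}$ is at most $N_s$ minus the number of successful edges. Linearity of expectation gives
$$
\mathbb E\big[(N_{s+k}-1)^+\mid\mathcal F_s\big]\le(1-\gamma)(N_s-1)^+ .
$$
No independence between the edges is needed. Iterating this inequality and using $N_k\le(2L+1)^{d-1}$ proves the lemma. ∎

*Proof of Theorem 2.* Let $Q=[-k,0]^d$. For $n\ge1$, put $h=(n+2)k$ and $L=9k^3h$. Then $B(0,6k^2h)\subset D\cap\Lambda$.

Take occupied sites $x,x'\in Q$. Lemma 3 excludes at most one axis for each of them. Since $d\ge3$, some axis $i$ is available for both.

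Suppose that $i=d$. Each of $x,x'$ has level at most $0$ and is joined, within $B(0,6k^2h)$, to a site at level at least $h-k>nk$. By Lemma 6, each is joined in $\eta[\Lambda]$ to an $nk$-marked site. If $N_{nk}\le1$, they are therefore joined to each other in $\eta[\Lambda]$.

The law of $\eta$ is invariant under permutations of the axes. Applying Lemma 7 to each axis, we obtain
$$
\mathbb P\big(\text{the occupied sites of }Q\text{ are not all joined in }\eta[B(0,2L)]\big)\le d(2L+1)^{d-1}(1-\gamma)^{n-1}.
$$
Here $L=9k^4(n+2)$ is linear in $n$. Hence there are $c_1,C_1>0$ such that, for every $r$, the occupied sites of $Q$ are all joined in $\eta[B(0,r)]$ except with probability at most $C_1e^{-c_1r}$.

Apply this to $Q+y$ and $B(y,r)$ for every $y\in B(0,r)$. For neighbouring $y,y'$, the intersection of $Q+y$ and $Q+y'$ contains a segment, and hence an occupied site. Thus, except with probability at most $(2r+1)^dC_1e^{-c_1r}$, all occupied sites of $B(0,r)$ are joined in $\eta[B(0,2r)]$. This gives the stated bound. Letting $r\to\infty$ shows that $\eta$ is almost surely connected. ∎

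### Comparison of the thresholds

We use the theorem of Liggett, Schonmann and Stacey [17] in the following form. For each $d\ge2$ and $r$, there is $q<1$ with this property. Suppose that sites of $\mathbb Z^d$ are each open with probability at least $q$, and that the states on any two sets at distance greater than $r$ are independent. Then the open sites almost surely contain an infinite cluster.

*Proof of Theorem 3.* A segment can touch at most $2d^2k^2$ other segments. Counting paths of segments with $\tau_e\le t$ gives $t_c\ge1/(2d^2k^2)$, so $p_c^{\rm perc}>0$.

For the upper bound, take $n\ge k$ and $t<1$. Call $x\in\mathbb Z^d$ *good* if the following conditions hold.

1. All rods meeting $B(nx,n)$ lie in one cluster of $\eta[B(nx,2n)]$.
2. Every segment contained in $B(nx,2n)$ arrives by time $t$.
3. Every chain starting from a segment contained in $B(nx,2n)$ stays in $B(nx,3n)$.

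Condition 3 depends only on the arrival times of segments in $B(nx,4n)$. When it holds, these times determine $\eta[B(nx,2n)]$. So goodness depends only on these times, and the field of good sites has range of dependence $8$.

Put $m=\lceil n/k\rceil$. A chain violating condition 3 has at least $m$ steps. By Theorem 2,
$$
\mathbb P(x\text{ is not good})\le Ce^{-cn}+d(4n+1)^d\left(1-t+\frac{\Delta^m}{(m+1)!}\right).
$$
Choose $n$ large and then $t<1$ close to $1$, so that the right-hand side is less than $1-q$, with $q$ taken for $r=8$. The good sites then contain an infinite cluster.

If $x,y$ are neighbouring good sites, then $B(nx,n)\cap B(ny,n)$ contains a segment and so meets a rod. The two clusters in condition 1 share this rod. By condition 2, both are contained in $\eta(t)$.

Hence $\eta(t)$ has an infinite cluster and $t_c\le t<1$. Since $p$ is strictly increasing, $p(t_c)<p(1)$. ∎

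## 3. Discussion

Theorem 1 holds for every jammed state, whatever rule produced it. For dimers on the simple cubic lattice, it says that each cluster spans a box in at least two of the three directions. Theorem 1 also covers periodic boundaries: a jammed configuration on a torus lifts to one on $\mathbb Z^d$, so each cluster wraps around in at least $d-1$ directions.

The number $d-1$ cannot be improved. Let $a(u)\in\{0,1\}$ be the parity of the sum of the coordinates of $u$. Leave $(u,z)$ vacant when $z\equiv a(u)\pmod{k+1}$, and fill the remaining sites with vertical rods. No two vacant sites are neighbours, so this configuration is jammed. Its clusters are horizontal layers, none of which touches the next. Restricting it to the levels $1,\dots,2k+2$ gives a jammed box with no cluster joining the top to the bottom. The example also shows that the connectedness in Theorem 2 requires randomness.

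Theorem 3 establishes, for rods of every length and in every dimension $d\ge3$, the ordering of the thresholds that was observed for dimers in [6]. In the sol–gel interpretation, the gel point is reached strictly before saturation. By Theorem 2, no sol remains at saturation: the probability $P_\infty$ that an occupied site belongs to the infinite cluster is exactly $1$.

The constant $\gamma$ is extremely small, so our proof does not refine the numerical values of either threshold. Obtaining rigorous bounds close to those values would require a different method.
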